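\documentclass[10pt,a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\va}{\boldsymbol{a}}
\newcommand{\vo}{\boldsymbol{o}}
\newcommand{\vp}{\boldsymbol{p}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\vw}{\boldsymbol{w}}
\newcommand{\HA}{H_{\A}(\bbeta)}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\fp}[1]{\{#1\}}
\newcommand{\entier}[1]{\lfloor #1\rfloor}
\newcommand{\dist}[1]{\lVert #1\rVert}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\age}{age}

\newcommand{\poly}[4]{%
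\begin{scope}[shift={#1}]
\draw[thick] #2 -- cycle;
\foreach \x/\y in {#3} {\fill (\x,\y) circle (0.12);}
\node at (1,-1.8) {#4};
\end{scope}}

\title{A short proof of the classification of the planar point configurations with irreducible algebraic $\A$-hypergeometric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bod determined the normal planar point configurations $\A$ that admit a non-resonant $\A$-hypergeometric system with algebraic solutions.
We deduce her theorem directly from Beukers' algebraicity criterion, by way of a bound for the number of points of $\A$ on two adjacent lattice lines.
The proof uses no computer, no census of lattice polygons and no list of Schwarz type.
\end{abstract}


\section{Introduction}\label{sec:introduction}

The $\A$-hypergeometric systems of Gelfand, Graev, Kapranov and Zelevinsky attach differential equations to a configuration of lattice points and a parameter vector.
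Small configurations give the classical hypergeometric functions, whose algebraic cases are known.
They were found by Schwarz~\cite{schwarz} for the Gauss function, by Beukers and Heckman~\cite{beukers_heckman} for ${}_nF_{n-1}$, and by Sasaki~\cite{sasaki} and Beazley Cohen and Wolfart~\cite{cohen_wolfart} for the Lauricella function $F_D$.
For the other Appell--Lauricella and Horn functions, see~\cite{bod_horn} and the references there.
Beukers~\cite{beukers} gave a criterion that decides algebraicity for any given normal configuration and non-resonant parameter vector.

Starting from this criterion, Bod~\cite{bod} classified the planar configurations for which some parameter vector gives irreducible algebraic functions.
Her proof, which is the only one we know of, uses the lists of algebraic ${}_2F_1$, ${}_3F_2$, $F_4$, $G_1$ and $H_5$ functions.
It also uses the 16 lattice polygons with one interior point, the 45 with two and further lists of polygons with up to seven interior points, a separate calculation for many of these, and two inductions.
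In this paper we give a proof that needs none of these ingredients.
We first fix the terminology.

\begin{defn}\label{defn:system}
A \emph{configuration} is a set $\A=\{\va_1,\ldots,\va_N\}$ that generates the group $\Z^r$ and on which some linear form $h$ is identically 1.
For $\bbeta\in\Q^r$, the system $\HA$ for a function $\Phi(z_1,\ldots,z_N)$ consists of the equations
\[
\sum_{i=1}^N \va_i\, z_i\partial_i\Phi=\bbeta\,\Phi
\qquad\text{and}\qquad
\prod_{l_i>0}\partial_i^{l_i}\Phi=\prod_{l_i<0}\partial_i^{-l_i}\Phi ,
\]
where $\partial_i=\partial/\partial z_i$ and $(l_1,\ldots,l_N)\in\Z^N$ runs over the solutions of $\sum l_i\va_i=0$.
\end{defn}

Write $Q(\A)$ for the convex hull of $\A$ and $C(\A)=\R_{\geq0}\A$ for its cone.
The configuration is \emph{normal} if $C(\A)\cap\Z^r=\Z_{\geq0}\A$, and it is a \emph{pyramid} if all its points but one lie in an affine space of dimension $r-2$.
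The system is \emph{non-resonant} if $\bbeta+\Z^r$ is disjoint from the boundary of $C(\A)$.
A non-resonant system is irreducible~\cite[Theorem~2.11]{gkz}, so if one non-zero solution is algebraic over $\C(z_1,\ldots,z_N)$, then all solutions are.

The form $h$ is integral and primitive, so we take it to be the last coordinate.
For $r=3$ we call the coordinates $x,y,h$ and identify $(x,y,1)$ with $(x,y)\in\R^2$.
Then $Q(\A)$ becomes a convex lattice polygon $P=P(\A)$, and $\A=P\cap\Z^2$ if $\A$ is normal.
Two polygons are \emph{isomorphic} if an affine automorphism of $\Z^2$ maps one onto the other.
Such a map is a change of basis of $\Z^3$, and does not change the system if it is applied to $\bbeta$ as well.

We will prove the following theorem.

\begin{thm}[Bod~\cite{bod}]\label{thm:main}
For every normal configuration $\A\subseteq\Z^2$ there is a $\bbeta\in\Q^2$ for which $\HA$ is non-resonant and has algebraic solutions.

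For a normal configuration $\A\subseteq\Z^3$ that is not a pyramid, such a $\bbeta\in\Q^3$ exists if and only if $P(\A)$ is isomorphic to one of the following polygons (see Figure~\ref{fig:polygons}):
\begin{align*}
S_{n,m}&=\conv\{(0,0),(n,0),(0,1),(m,-1)\}, && n\geq1,\ -1\leq m\leq n,\ (n,m)\neq(1,0),\\
T_{p,q}&=\conv\{(0,0),(p,0),(0,1),(q,1)\}, && p\geq q\geq1,\ p+q\leq4,\\
E_1&=\conv(T_{2,1}\cup\{(1,-1)\}), && E_2=\conv(T_{2,1}\cup\{(1,-1),(2,-1)\}),\\
E_3&=\conv(T_{2,1}\cup\{(-1,-1)\}), && E_4=\conv\{(-1,0),(0,2),(2,-1)\}.
\end{align*}
\end{thm}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.53]
\poly{(0,0)}{(-1,-1)--(3,0)--(0,1)}{-1/-1,0/0,1/0,2/0,3/0,0/1}{$S_{3,-1}$}
\poly{(5,0)}{(0,0)--(2,-1)--(3,0)--(0,1)}{2/-1,0/0,1/0,2/0,3/0,0/1}{$S_{3,2}$}
\poly{(10,0)}{(0,0)--(1,0)--(1,1)--(0,1)}{0/0,1/0,0/1,1/1}{$T_{1,1}$}
\poly{(15,0)}{(0,0)--(2,0)--(1,1)--(0,1)}{0/0,1/0,2/0,0/1,1/1}{$T_{2,1}$}
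\poly{(20,0)}{(0,0)--(2,0)--(2,1)--(0,1)}{0/0,1/0,2/0,0/1,1/1,2/1}{$T_{2,2}$}
\poly{(0,-5)}{(0,0)--(3,0)--(1,1)--(0,1)}{0/0,1/0,2/0,3/0,0/1,1/1}{$T_{3,1}$}
\poly{(5,-5)}{(0,0)--(1,-1)--(2,0)--(1,1)--(0,1)}{0/0,1/0,2/0,0/1,1/1,1/-1}{$E_1$}
\poly{(10,-5)}{(0,0)--(1,-1)--(2,-1)--(2,0)--(1,1)--(0,1)}{0/0,1/0,2/0,0/1,1/1,1/-1,2/-1}{$E_2$}
\poly{(15,-5)}{(-1,-1)--(2,0)--(1,1)--(0,1)}{0/0,1/0,2/0,0/1,1/1,-1/-1}{$E_3$}
\poly{(20,-5)}{(-1,0)--(2,-1)--(0,2)}{-1/0,0/0,1/0,0/1,0/2,2/-1}{$E_4$}
\end{tikzpicture}
\caption{Two members of the family $S_{n,m}$ and the remaining polygons of Theorem~\ref{thm:main}}
\label{fig:polygons}
\end{figure}

In~\cite{bod} the list is given as a picture.
Its first row shows the triangles $S_{n,-1}$, the next two rows show the $S_{n,m}$ with $n\geq2$ and $m\geq0$, and the last row shows $T_{1,1}\cong S_{1,1}$, $T_{2,1}$, $T_{2,2}$, $T_{3,1}$ and $E_1,\ldots,E_4$.
Bod also tabulates all possible $\bbeta$ for each polygon.
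Those tables are not part of Theorem~\ref{thm:main}, and we do not derive them.

Section~\ref{sec:algebraic} recalls Beukers' criterion and turns it into a condition on pairs of adjacent triangles.
Section~\ref{sec:collinear} treats the case $r=2$.
The main step is Proposition~\ref{prop:rows} in Section~\ref{sec:trapezoid}, which bounds the number of points of $\A$ on two adjacent lattice lines.
In Section~\ref{sec:classification} we apply it to a line with as many points of $\A$ as possible and obtain the list.
Section~\ref{sec:parameters} gives a parameter vector for each polygon in the list.


\section{Algebraic solutions and unimodular triangles}\label{sec:algebraic}

From now on $\A$ is a normal configuration.
The volume $\vol(Q(\A))$ is the length of $Q(\A)$ if $r=2$, and twice its area if $r=3$.

\begin{defn}
A point $\vp$ of $(\bbeta+\Z^r)\cap C(\A)$ is an \emph{apex point} if none of the points $\vp-\va$ with $\va\in\A$ lies in $C(\A)$.
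We write $\sigma_\A(\bbeta)$ for the number of apex points.
\end{defn}

\begin{thm}[{Beukers~\cite[Theorem~1.10]{beukers}}]\label{thm:beukers}
Let $\bbeta\in\Q^r$ have least common denominator $D$, and let $\HA$ be non-resonant.
Then $\HA$ has algebraic solutions if and only if $\sigma_\A(k\bbeta)=\vol(Q(\A))$ for every integer $k$ coprime to $D$.
\end{thm}

We call $\bbeta$ \emph{admissible} if $\HA$ is non-resonant and has algebraic solutions.
This depends only on $\bbeta$ modulo $\Z^r$.
If $\bbeta$ is admissible, then so are its \emph{conjugates} $k\bbeta$ with $\gcd(k,D)=1$, among them $-\bbeta$.
Here only non-resonance has to be checked: a boundary point of $C(\A)$ in $k\bbeta+\Z^r$, multiplied by a positive inverse of $k$ modulo $D$, would be a boundary point in $\bbeta+\Z^r$.

Let $r=3$.
A lattice triangle is \emph{unimodular} if its vertices form a basis of $\Z^3$.
By Pick's formula, this means that it contains no other lattice points.
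Consider a family of non-crossing segments in $P$, each of which meets $\Z^2$ exactly in its two end points.
It is a standard fact that a maximal such family is the set of edges of a triangulation of $P$ with vertex set $\A$.
Hence every such family occurs among the edges of a triangulation of $P$ into $\vol(Q(\A))$ unimodular triangles.

Let $\tau\subseteq P$ be a unimodular triangle with vertices $\vv_1,\vv_2,\vv_3$, and write $\bbeta=\lambda_1\vv_1+\lambda_2\vv_2+\lambda_3\vv_3$.
We call the $\lambda_i$ the \emph{coordinates} of $\bbeta$ in $\tau$.
With $\fp{\lambda}=\lambda-\entier{\lambda}$, put
\[
\vp_\tau=\fp{\lambda_1}\vv_1+\fp{\lambda_2}\vv_2+\fp{\lambda_3}\vv_3,
\qquad
\age(\tau)=h(\vp_\tau)=\fp{\lambda_1}+\fp{\lambda_2}+\fp{\lambda_3}.
\]
The cone $C(\tau)$ over $\tau$ satisfies
\begin{equation}\label{eq:cone}
(\bbeta+\Z^3)\cap C(\tau)=\vp_\tau+\Z_{\geq0}\vv_1+\Z_{\geq0}\vv_2+\Z_{\geq0}\vv_3 ,
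\end{equation}
so $\vp_\tau$ is the only point of $C(\tau)$ that can be an apex point.

This observation is taken from~\cite{beukers} and~\cite[Section~2]{bod}, and part~(i) of the next lemma is also essentially in~\cite[Section~2]{bod}.
The word `age' is borrowed from~\cite{ito_reid}.
Part~(ii) is related to the formula for the signature of the invariant Hermitian form in terms of a triangulation, conjectured in~\cite{beukers_monodromy} and treated in~\cite{goto_matsubara}, but we do not use that formula.

\begin{lem}\label{lem:age}
Let $\bbeta$ be admissible.
\begin{itemize}
\item[(i)] No coordinate of $\bbeta$ in a unimodular triangle $\tau\subseteq P$ is an integer.
\item[(ii)] If two unimodular triangles $\tau,\tau'\subseteq P$ intersect in a common edge and $\tau\cup\tau'$ is convex, then $\age(\tau)=\age(\tau')$.
\end{itemize}
\end{lem}

\begin{proof}
Choose a unimodular triangulation of $P$ containing the given triangle or triangles.
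By Theorem~\ref{thm:beukers} there are as many apex points as triangles.
Hence the points $\vp_\tau$, for $\tau$ in the triangulation, are distinct apex points.

(i) If a coordinate is an integer, then $\vp_\tau$ lies in the cone over an edge of $\tau$.
By non-resonance, this edge is not on the boundary of $P$.
So it belongs to a second triangle $\tau'$, and $\vp_{\tau'}=\vp_\tau$, a contradiction.

(ii) Let $\vv_1,\vv_2$ be the common vertices, and $\vw\in\tau$, $\vw'\in\tau'$ the other two.
By unimodularity, the midpoint of $\vw$ and $\vw'$ is on the line through $\vv_1$ and $\vv_2$, and by convexity it is on the common edge.
Thus $\vw+\vw'\in C(\tau')$.
Writing $\vp_\tau=\nu_1\vv_1+\nu_2\vv_2+\nu_3\vw$ with $0\leq\nu_i<1$, we get
\[
\vp_\tau+\vw'=\nu_1\vv_1+\nu_2\vv_2+\nu_3(\vw+\vw')+(1-\nu_3)\vw'\in C(\tau').
\]
This point is not an apex point, so it differs from $\vp_{\tau'}$.
By~\eqref{eq:cone} it is $\vp_{\tau'}$ plus a non-empty sum of vertices.
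Applying $h$ gives $\age(\tau)+1\geq\age(\tau')+1$, and the opposite inequality holds by symmetry.
\end{proof}


\section{Configurations on a line}\label{sec:collinear}

A normal configuration in $\Z^2$ can be written as $\A=\{(0,1),\ldots,(n,1)\}$ with $n\geq1$.
So the first half of Theorem~\ref{thm:main} follows from the next lemma.

\begin{lem}\label{lem:collinear}
The vector $\bbeta=(\half,0)$ is admissible for $\A=\{(0,1),\ldots,(n,1)\}$.
\end{lem}

\begin{proof}
The cone is given by $0\leq x\leq nh$.
The points of $\bbeta+\Z^2$ have $x\notin\Z$ and $h\in\Z$, so none is on the boundary, and those in the cone have $h\geq1$.
The $n$ points in the cone with $h=1$ are therefore apex points.
A point with $h\geq2$ remains in the cone after subtracting $(0,1)$ if $x\leq n(h-1)$, and after subtracting $(n,1)$ otherwise.
Hence $\sigma_\A(\bbeta)=n$, and Theorem~\ref{thm:beukers} applies with $D=2$.
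\end{proof}


\section{Polygons containing a trapezoid}\label{sec:trapezoid}

In the rest of the paper $r=3$, and we use the notation $T_{p,q}$ for all $p,q\geq1$.
By \emph{row $j$} we mean the set of points of $\A$ on the line $y=j$, and $n_j$ denotes their number.
A row consists of consecutive lattice points.
The segment between two neighbours in a row is an edge of a unimodular triangulation.
By considering the triangle above this edge, we see that
\begin{equation}\label{eq:nextrow}
\text{if $n_j\geq2$ and $P$ has a point with $y>j$, then $n_{j+1}\geq1$.}
\end{equation}

\begin{prop}\label{prop:rows}
Suppose that $\A$ has an admissible vector and that $n_0,n_1\geq2$.
Then $n_0+n_1\leq6$.
If moreover $P$ has a point with $y>1$, then $n_0=2$ and $n_1\leq3$.
\end{prop}

Since we are free to change coordinates, \eqref{eq:nextrow} and Proposition~\ref{prop:rows} apply to any two adjacent parallel lattice lines, in either order.
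The proof rests on two lemmas.
The equation in the first one is a case of the interlacing condition for $F_D$; compare~\cite[Section~2.1]{bod_horn}.

\begin{lem}\label{lem:trapezoid}
Let $T_{p,q}\subseteq P$ and let $\bbeta$ be admissible.
After replacing $\bbeta$ by $-\bbeta$ if necessary, there are $a,b,t,u>0$ such that
\begin{equation}\label{eq:weights}
\bbeta\equiv(-a,u,t+u)\pmod{\Z^3}
\qquad\text{and}\qquad
a+b+pt+qu=1,
\end{equation}
and every unimodular triangle in $T_{p,q}$ has age $1+t+u$.
\end{lem}

\begin{proof}
Define $a,t,u\in[0,1)$ by the congruence in~\eqref{eq:weights}, and put $\ell_{i,j}=1-a-it-ju$ for $0\leq i\leq p$ and $0\leq j\leq q$.
The unimodular triangles in $T_{p,q}$, and the coordinates of $\bbeta$ in them modulo $\Z$, are
\begin{align*}
&(i,0),\ (i+1,0),\ (j,1) &&\text{with coordinates}\quad -\ell_{i+1,j},\ \ \ell_{i,j},\ \ u,\\
&(j,1),\ (j+1,1),\ (i,0) &&\text{with coordinates}\quad -\ell_{i,j+1},\ \ \ell_{i,j},\ \ t.
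\end{align*}
None of these numbers is an integer, by Lemma~\ref{lem:age}(i).
Hence the two ages are
\[
1+t+u+\entier{\ell_{i+1,j}}-\entier{\ell_{i,j}}
\qquad\text{and}\qquad
1+t+u+\entier{\ell_{i,j+1}}-\entier{\ell_{i,j}} .
\]
It also follows that $a,t,u>0$ and $a+t\neq1$.
Changing the sign of $\bbeta$ replaces $a$ and $t$ by $1-a$ and $1-t$, so we may assume $a+t<1$.
Then $\entier{\ell_{0,0}}=\entier{\ell_{1,0}}=0$.

Each step in the sequence $\ell_{0,0},\ell_{1,0},\ldots,\ell_{p,0},\ell_{p,1},\ldots,\ell_{p,q}$ corresponds to one of the triangles above.
Two consecutive triangles intersect in an edge, and their union is a triangle or a parallelogram.
By Lemma~\ref{lem:age}(ii) they all have the same age as the first one, which is $1+t+u$.
So the integral part is constant along the sequence, and $b=\ell_{p,q}$ lies in $(0,1)$.
This gives~\eqref{eq:weights}.
All $\ell_{i,j}$ lie between $b$ and $1-a$, so all ages are $1+t+u$.
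\end{proof}

Write $\dist{\mu}$ for the distance from $\mu$ to the nearest integer.
In the situation where we use it, the bound in the second lemma is known from the classification of the algebraic $F_D$ functions~\cite{sasaki,cohen_wolfart}.
Ghate and Venkataramana~\cite[Theorem~1]{ghate_venkataramana} state it in terms of fractional parts and deduce it from Schwarz's list.
We prove it directly, by the classical device of bounding the norm of an algebraic integer from below by 1.

\begin{lem}\label{lem:six}
Let $\mu_1,\ldots,\mu_n\in\frac1D\Z\setminus\Z$, and suppose that $\dist{k\mu_1}+\ldots+\dist{k\mu_n}\leq1$ for all $k\in(\Z/D\Z)^*$.
Then $n\leq6$.
If $n=6$, then $\dist{\mu_j}=\frac16$ for all $j$.
\end{lem}

\begin{proof}
Let $m\in(0,\half]$ be the mean of the $n\varphi(D)$ numbers $\dist{k\mu_j}$, so that $m\leq\frac1n$.
The product of all the numbers $2\sin(\pi\dist{k\mu_j})=|1-e^{2\pi ik\mu_j}|$ is the absolute value of the norm of the non-zero algebraic integer $\prod_j(1-e^{2\pi i\mu_j})$ of $\Q(e^{2\pi i/D})$.
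Hence it is at least 1.
The inequality between the arithmetic and geometric means and the concavity of the sine give
\[
1\leq\frac{1}{n\varphi(D)}\sum_{j,k}2\sin(\pi\dist{k\mu_j})\leq2\sin(\pi m).
\]
Therefore $m\geq\frac16$ and $n\leq6$.
If $n=6$, then $m=\frac16$ and equality holds throughout, so by strict concavity all $\dist{k\mu_j}$ are equal to $\frac16$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rows}]
After a horizontal translation and a shear, rows 0 and 1 are those of $T_{p,q}$, with $p=n_0-1$ and $q=n_1-1$.
Let $\bbeta$ be admissible, with sign and $a,b,t,u$ as in Lemma~\ref{lem:trapezoid}.
The lemma also applies to each conjugate $k\bbeta$.
It then gives positive numbers that are congruent modulo $\Z$ to $ka,kb,kt,ku$, up to a common sign.
Hence
\[
\dist{ka}+\dist{kb}+p\dist{kt}+q\dist{ku}\leq1 .
\]
By Lemma~\ref{lem:six} we have $n_0+n_1=p+q+2\leq6$.
In case of equality, Lemma~\ref{lem:six} and~\eqref{eq:weights} give $a=b=t=u=\frac16$.

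Now suppose that $P$ has a point with $y>1$.
By~\eqref{eq:nextrow}, $\A$ contains a point $(j,2)$.
Let $\tau$ be the triangle with vertices $(0,1)$, $(1,1)$, $(j,2)$.
Modulo $\Z$, the coordinates of $\bbeta$ in $\tau$ are
\begin{equation}\label{eq:top}
2t+u-c,\qquad c,\qquad -t,\qquad\text{where } c=jt-a.
\end{equation}
There are two cases to exclude.

\emph{The case $n_1\geq3$, $n_0+n_1=6$.}
Here $2t+u=\half$.
In the triangle $\tau'$ with vertices $(1,1)$, $(2,1)$, $(j,2)$, the coordinates are $-c$, $c-\half$, $-t$ modulo $\Z$.
By Lemma~\ref{lem:age}(ii),
\[
\fp{\tfrac12-c}+\fp{c}=\fp{c-\tfrac12}+\fp{-c}.
\]
By Lemma~\ref{lem:age}(i) the two sides add up to 2, so both are equal to 1.
But they lie in $\half+\Z$.

\emph{The case $n_1=2$, $n_0\geq3$.}
The midpoints of $(j,2)$ with $(0,0)$ and $(2,0)$ lie in $P$, whereas $(-1,1)$ and $(2,1)$ do not.
Hence $|j|\leq1$.
The symmetry
\[
\rho(x,y)=(2-x-y,\,y)
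\]
of $T_{2,1}$ maps $(j,2)$ to $(-j,2)$, so we may assume that $T_{2,1}\subseteq P$ and $j\in\{0,1\}$.
Take the sign of $\bbeta$ and $a,b,t,u$ from Lemma~\ref{lem:trapezoid} applied to $T_{2,1}$, so that $a+b+2t+u=1$.
The triangle $\tau$ forms a parallelogram with the triangle $(0,1)$, $(1,1)$, $(1-j,0)$ in $T_{2,1}$.
Therefore $\age(\tau)=1+t+u$, and~\eqref{eq:top} gives
\[
\fp{c}\leq\age(\tau)-(1-t)=2t+u<1-a .
\]
Since $c\geq-a$, a negative $c$ would have $\fp{c}\geq1-a$.
Moreover $c\neq0$ by Lemma~\ref{lem:age}(i).
So $c>0$, which means that $j=1$ and $t=a+c$.
We have now written 1 as a sum of seven positive numbers:
\[
3a+b+2c+u=1.
\]
The same argument applies to each conjugate $k\bbeta$, so $3\dist{ka}+\dist{kb}+2\dist{kc}+\dist{ku}\leq1$ for all $k$ coprime to $D$.
This contradicts Lemma~\ref{lem:six}.
\end{proof}

The two polygons $\conv(T_{2,1}\cup\{(j,2)\})$ with $j=0,1$ are also the main obstructions in~\cite{bod}.
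There the second one is excluded by means of the list of algebraic ${}_3F_2$ functions.


\section{Polygons with an admissible parameter vector}\label{sec:classification}

In this section we show that the list in Theorem~\ref{thm:main} is complete.
The parameter vector enters only through Proposition~\ref{prop:rows}.

\begin{prop}\label{prop:necessary}
If $\A$ has an admissible vector and is not a pyramid, then $P$ is isomorphic to one of the polygons in Theorem~\ref{thm:main}.
\end{prop}

We need a description of the family $S_{n,m}$, and a description of the points on one side of a \emph{longest line}.
By this we mean a line that contains the largest possible number of points of $\A$.

\begin{lem}\label{lem:family}
Suppose that a line contains at least two points of $\A$ and has exactly one point of $\A$ on each side.
Then $P\cong S_{n,m}$ for some $n\geq1$ and $-1\leq m\leq n$.
\end{lem}

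\begin{proof}
Let the points on the line be $(0,0),\ldots,(n,0)$.
By~\eqref{eq:nextrow}, the other two lie in rows $1$ and $-1$, and after a shear they are $(0,1)$ and $(m,-1)$.
Their midpoint is in $P$, so $-1\leq m\leq2n+1$.
If $m>n$, apply $(x,y)\mapsto(n-x-ny,y)$, which replaces $m$ by $2n-m$.
\end{proof}

The polygon $S_{1,0}$ is a pyramid, which is why it is left out of Theorem~\ref{thm:main}.

\begin{lem}\label{lem:side}
Suppose that $\A$ has an admissible vector, that $y=0$ is a longest line and that $n_0\geq3$.
If $\A$ has a point with $y\geq2$, then $n_0=3$ and there are exactly two points of $\A$ with $y>0$.
They are $\vv$ and $2\vv-\vo$, where $\vv$ is in row 1 and $\vo$ is the middle point of row 0.
\end{lem}

\begin{proof}
By~\eqref{eq:nextrow} and Proposition~\ref{prop:rows}, row 1 consists of a single point $\vv$.
Let $\vw\in\A$ have $y\geq2$, and let $\vo$ be any point of row 0 other than its two end points.
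After a horizontal translation and a shear, $\vo=(0,0)$ and $\vv=(0,1)$.
If $\vw$ had $x\geq1$, the segment from $(1,0)$ to $\vw$ would cross the line $y=1$ at $x\geq1$, and $(1,1)$ would be in $P$.
In the same way $x\leq-1$ is impossible.
So $\vo$, $\vv$ and $\vw$ are collinear.
This determines $\vo$, and hence $n_0=3$.
No line contains four points of $\A$, so $\vw=2\vv-\vo$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:necessary}]
Suppose first that no three points of $\A$ are collinear.
Then no two are congruent modulo $2\Z^2$, since their midpoint would be in $\A$.
As $\A$ is not a pyramid, it has exactly four points.
Some line through two of them separates the other two, and Lemma~\ref{lem:family} applies.
So from now on, longest lines contain at least three points.

\emph{Case 1: some longest line has an adjacent parallel lattice line with at least two points of $\A$.}
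We may assume that the longest line is $y=0$, and that rows 0 and 1 are those of $T_{p,q}$, with $p\geq2$ and $p\geq q\geq1$.
By Proposition~\ref{prop:rows}, we have $p+q\leq4$ and there are no points above row 1.
If there are no points below row 0, then $P=T_{p,q}$.
Otherwise Proposition~\ref{prop:rows}, with the two rows interchanged, gives $(p,q)=(2,1)$, and row $-1$ is non-empty by~\eqref{eq:nextrow}.

Let $(j,-1)\in\A$.
Its midpoints with $(0,1)$ and $(1,1)$ lie in $P$, so $-1\leq j\leq4$.
If $j=0$, then the line $x=0$ contains three points, the line $x=1$ contains at least two, and $(2,0)$ lies beyond them.
This contradicts Proposition~\ref{prop:rows}.
The symmetry $\rho$ of $T_{2,1}$ maps $(j,-1)$ to $(3-j,-1)$, so $j\neq3$ as well.
Up to $\rho$, the set of $x$-coordinates in row $-1$ is therefore $\{1\}$, $\{1,2\}$ or $\{-1\}$.

By Lemma~\ref{lem:side}, applied to the lower side, the only possible further point is $(1,-2)$ in the first case and $(-3,-2)$ in the third.
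But the segments from $(1,-2)$ to $(1,1)$ and from $(-3,-2)$ to $(0,1)$ contain four lattice points, and a longest line contains only three.
Hence $P$ is $E_1$, $E_2$ or $E_3$.

\emph{Case 2: no longest line has such a neighbour.}
Let $y=0$ be a longest line, so that $n_1,n_{-1}\leq1$.
If $P$ lies in the strip $|y|\leq1$, then $n_1=n_{-1}=1$ because $\A$ is not a pyramid, and Lemma~\ref{lem:family} applies.
Otherwise, by Lemma~\ref{lem:side}, we may assume that the points of $\A$ with $y\geq0$ are
\[
(-1,0),\quad(0,0),\quad(1,0),\quad(0,1),\quad(0,2).
\]
Then $x=0$ is a longest line too.
If $\A$ has no other points, we apply Lemma~\ref{lem:family} to this line.

If it has, then row $-1$ is a single point $(j,-1)$, and by symmetry we may take $j\geq0$.
We have $j\neq0$ because no line contains four points, and $j\neq1$ because $x=1$ is adjacent to a longest line.
The segment from $(0,2)$ to $(j,-1)$ contains $(\frac{2j}{3},0)$, while $(2,0)\notin P$.
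So $j=2$.
By Lemma~\ref{lem:side}, the only possible further point is $(4,-2)$, but its midpoint with $(0,2)$ is $(2,0)$.
Hence $P=E_4$.
\end{proof}


\section{Parameter vectors for the polygons in the list}\label{sec:parameters}

It remains to give an admissible vector for each polygon in Theorem~\ref{thm:main}.
Up to sign and a change of coordinates, the vectors below occur in~\cite{bod}.
The next lemma allows us to check them without listing apex points.

\begin{lem}\label{lem:sufficient}
Let $\bbeta\in\Q^3$ have least common denominator 2, 4 or 6.
If $C(\A)$ contains no point of $\pm\bbeta+\Z^3$ with $h\leq1$, then $\bbeta$ is admissible.
\end{lem}

\begin{proof}
Fix a unimodular triangulation of $P$ and let $\tau$ be one of its triangles.
By assumption, the ages of $\tau$ for $\bbeta$ and for $-\bbeta$ both exceed 1.
Their sum is the number of non-integral coordinates of $\bbeta$ in $\tau$.
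So this number is 3, and both ages are less than 2.
In particular, $\bbeta+\Z^3$ does not meet the boundary of any $C(\tau)$.
Hence $\HA$ is non-resonant and the points $\vp_\tau$ are distinct.
They are apex points, because $h(\vp_\tau-\va)<1$ for all $\va\in\A$.
Thus $\sigma_\A(\bbeta)=\vol(Q(\A))$, and the same holds for $-\bbeta$.
Modulo $\Z^3$ there are no other conjugates, so Theorem~\ref{thm:beukers} applies.
\end{proof}

\begin{prop}\label{prop:sufficient}
Every polygon in Theorem~\ref{thm:main} has an admissible vector.
\end{prop}

\begin{proof}
We use Lemma~\ref{lem:sufficient}.
If $\beta_3=\half$, then after scaling to $h=1$ its condition says that $P$ is disjoint from $X=\pm(2\beta_1,2\beta_2)+2\Z^2$.

For $S_{n,m}$, take $\bbeta=(\frac14,\half,\half)$.
The points of $X$ have odd $y$ and non-integral $x$.
The only points of $S_{n,m}$ with odd $y$ are $(0,1)$ and $(m,-1)$.

For $E_4$, take $\bbeta=(\half,\half,\half)$.
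The lattice points of $E_4$ are $(\pm1,0)$, $(0,0)$, $(0,1)$, $(0,2)$ and $(2,-1)$, and none of them has two odd coordinates.

For $E_1\subseteq E_2$ and for $E_3$, take $\bbeta=(-\frac16,\frac13,\half)$.
The points of $X$ with $|y|\leq1$ have $y=\frac23$ and $x\in-\frac13+2\Z$, or $y=-\frac23$ and $x\in\frac13+2\Z$.
On the line $y=\frac23$, the points of $E_2$ and $E_3$ satisfy $-\frac16\leq x\leq\frac43$.
On the line $y=-\frac23$, they satisfy $\frac23\leq x\leq2$ and $-\frac56\leq x\leq0$, respectively.
So both polygons miss $X$.

For $T_{p,q}$ with $p+q\leq4$, take $\bbeta=(-\frac16,\frac16,\frac13)$.
The points to be avoided have $h=\frac13$ or $h=\frac23$.
Scaled to $h=1$, they form the sets $(-\half,\half)+3\Z^2$ and $(\frac14,-\frac14)+\frac32\Z^2$.
The second set misses the strip $0\leq y\leq1$.
The first meets it only where $y=\half$ and $x\in-\half+3\Z$, and on that line $T_{p,q}$ has $0\leq x\leq\frac{p+q}{2}\leq2$.
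\end{proof}

Lemma~\ref{lem:collinear} and Propositions~\ref{prop:necessary} and~\ref{prop:sufficient} together prove Theorem~\ref{thm:main}.


\end{document}
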